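\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{indentfirst}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{The range of exponents and the order of the constant in the Littlewood--Paley--Rubio de Francia inequality for Vilenkin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every Vilenkin system, bounded or not, we show that the best constant in the one-sided Littlewood--Paley inequality for arbitrary intervals has order $(p-1)^{-1/2}$ for $1<p\le 2$. In contrast with the trigonometric case, the inequality fails for all $p\le 1$, even for the Walsh system. At $p=1$ we prove a weak type estimate and an optimal $L\log^{1/2}L$ estimate.
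\end{abstract}

\section{Introduction}

Let $f_s$ be finitely many trigonometric polynomials on $\T=\mathbb{R}/\Z$ whose spectra lie in pairwise disjoint intervals of $\Z$. In its dual form, the theorem of Rubio de Francia \cite{RdF} says that
\begin{equation}\label{RdF}
\Big\|\sum_s f_s\Big\|_p\le C_p\Big\|\Big(\sum_s|f_s|^2\Big)^{1/2}\Big\|_p
\end{equation}
for $1<p\le 2$, where $C_p$ depends only on $p$. Bourgain \cite{Bour} showed that \eqref{RdF} is also true for $p=1$, and Kislyakov and Parilov \cite{KisLP} extended it to all $0<p\le 2$. We determine what becomes of these results for Vilenkin systems.

Let us recall the definitions. Take any sequence of integers $p_i\ge 2$, and put $m_0=1$, $m_k=p_1\cdots p_k$. We work on the group $G=\prod_{i\ge1}\Z_{p_i}$ with its Haar probability measure. The measure of a set $E$ is denoted by $|E|$, and the integral over $G$ by $\E$. For $n=\sum_{k\ge1} n_km_{k-1}\in\Z_+$, where $0\le n_k<p_k$, the $n$th Vilenkin function is
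$$
w_n(x)=\prod_{k\ge1}e^{2\pi i n_kx_k/p_k}.
$$
The system $\{w_n\}$ is called bounded if $\sup p_i<\infty$. The choice $p_i\equiv2$ gives the Walsh system.

We call a finite family $f=(f_s)$ of Vilenkin polynomials \emph{admissible} if their spectra lie in pairwise disjoint finite intervals $I_s\subset\Z_+$. We regard $f$ as an $\ell^2$-valued function and always write
$$
|f|=\Big(\sum_s|f_s|^2\Big)^{1/2},\qquad \|f\|_p=\big\||f|\big\|_p,\qquad F=\sum_sf_s .
$$
From now on $C_p\in[1,\infty]$ is the least constant such that $\|F\|_p\le C_p\|f\|_p$ for all admissible families in the given system. The constants hidden in the signs $\lesssim$, $\gtrsim$ and $\asymp$ are absolute. In particular, they depend neither on $p$ nor on $\{p_i\}$.

\begin{theorem}\label{main}
For every Vilenkin system we have
$$
C_p\asymp\frac1{\sqrt{p-1}}\quad\text{for } 1<p\le2,\qquad\qquad C_p=\infty\quad\text{for } 0<p\le1 .
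$$
\end{theorem}

The families $(w_s)_{s<m_k}$ show that $C_p=\infty$ for $p>2$, so the inequality holds exactly when $1<p\le2$. We derive the upper bound for $C_p$ from an endpoint result.

\begin{theorem}\label{endpoint}
For every Vilenkin system and every admissible family we have
\begin{gather}
\E\min(|F|,|F|^2)\lesssim \E\Big(|f|\sqrt{\log(1+|f|^2)}\Big),\label{modular}\\
|\{|F|>\lambda\}|\lesssim\lambda^{-1}\|f\|_1,\qquad\lambda>0.\label{weak}
\end{gather}
In particular, $\|F\|_1\lesssim\|f\|_{L\log^{1/2}L}$.
\end{theorem}

The space $L\log^{1/2}L$ cannot be replaced here by a larger Orlicz space; see Section 4.

The finiteness of $C_p$ for $1<p\le2$ is due to Osipov \cite{Osip} for the Walsh system and to Tselishchev for bounded \cite{Ts1} and then arbitrary \cite{Ts2} Vilenkin systems. Multi-parameter and vector-valued versions are studied in \cite{Bor,Ts3,CH}. For $p\le1$, the paper \cite{Ts1} gives an estimate with martingale Hardy norms of modulated families on the right. It asks whether \eqref{RdF} itself holds in this range, at least for Walsh functions. Theorem \ref{main} answers this question in the negative. For $p<1$ a classical example suffices, while $p=1$ requires a new construction.

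The order $(p-1)^{-1/2}$ cannot be obtained by duality from a bound for the Rubio de Francia square function, because already the Walsh partial sum operators have norms as large as $c/(p-1)$. We use instead a stopping time argument that depends on the family $f$. Its starting point is the partition of intervals from \cite{Osip,Ts1}. The only deep result we use without proof is Bourgain's theorem, that is, \eqref{RdF} on $\T$ for $p=1$.

\section{Auxiliary statements}

Let $\FF_k$ be the $\sigma$-algebra generated by $x_1,\dots,x_k$, and let $\E_k$ be the corresponding conditional expectation. Put $\Delta_0=\E_0$ and $\Delta_k=\E_k-\E_{k-1}$. For a scalar or $\ell^2$-valued function $h$ we write $Sh=(\sum_k|\Delta_kh|^2)^{1/2}$ and $h^*=\sup_k|\E_kh|$.

The intervals $[nm_k,(n+1)m_k)$, $n\in\Z_+$, will be called \emph{$k$-cells}, and $\omega_k(c)$ is the $k$-cell containing $c$. The functions with spectrum in the $n$th $k$-cell are exactly the products $w_{nm_k}u$ with $\FF_k$-measurable $u$. The spectral projection onto $\omega_k(c)$ is $h\mapsto w_c\E_k(\bar w_ch)$. The characters $w_{nm_k}$ are orthonormal and independent of $\FF_k$. Hence, if functions $h_n$ have spectra in distinct $k$-cells, then
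\begin{equation}\label{orth}
\E_k\Big|\sum_nh_n\Big|^2=\sum_n|h_n|^2 .
\end{equation}

A \emph{block of rank} $k\ge1$ is a union of consecutive $(k-1)$-cells lying in one $k$-cell. Thus it has the form $nm_k+[\alpha m_{k-1},\beta m_{k-1})$ with $0\le\alpha<\beta\le p_k$. The function $w_{nm_k}u$ above has spectrum in this block if and only if, for all fixed $x_1,\dots,x_{k-1}$, the function $u$ of $x_k\in\Z_{p_k}$ has spectrum in $[\alpha,\beta)$. This property is preserved under multiplication by $\FF_{k-1}$-measurable functions.

We will use two Young functions:
$$
\varphi(t)=\sqrt{1+t^2}-1\asymp\min(t,t^2),\qquad
\psi(t)=\int_0^t\sqrt{\log(1+x^2)}\,dx\asymp t\sqrt{\log(1+t^2)}.
$$
Note that $\varphi'\le\min(1,\psi')$, so $\varphi\le\psi$. Let $\Theta$ be either of them. Then $\Theta$ is convex, while $\Phi(t)=\Theta(\sqrt t)$ is concave and $C^1$ on $[0,\infty)$. Consequently, $\Phi(t)\le2t\Phi'(t)$, and $\Theta(\lambda t)\le\lambda^2\Theta(t)$ for $\lambda\ge1$. Also, for $\lambda\ge1$ and $A\ge0$,
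\begin{equation}\label{elem}
\sigma^2\le\lambda A\quad\Longrightarrow\quad\varphi(\sigma)\le(\lambda-1)+A .
\end{equation}

The first lemma is a case of the Burkholder--Davis--Gundy inequality. Since we need it for $\ell^2$-valued functions, we include a proof in the style of \cite{Gar}.

\begin{lemma}\label{BDG}
If $h$ is an $\ell^2$-valued $\FF_n$-measurable function, then $\E\varphi(Sh)\le8\,\E\varphi(h^*)$.
\end{lemma}

\begin{proof}
Put $h_j=\E_jh$, $d_j=\Delta_jh$, $\lambda_j=(1+\max_{i\le j}|h_i|^2)^{1/2}$, and $h_{-1}=0$, $\lambda_{-1}=1$. Then
$$
\frac{|d_j|^2}{\lambda_j}=\frac{|h_j|^2}{\lambda_j}-\frac{|h_{j-1}|^2}{\lambda_{j-1}}-\frac{2\re\langle h_{j-1},d_j\rangle}{\lambda_{j-1}}
+\frac{|h_{j-1}|^2+2\re\langle h_{j-1},d_j\rangle}{\lambda_{j-1}\lambda_j}(\lambda_j-\lambda_{j-1}).
$$
The third term has mean zero, and the fourth is at most $5(\lambda_j-\lambda_{j-1})$. Moreover, $|h_n|^2/\lambda_n\le2(\lambda_n-1)$. So $A=\sum_j|d_j|^2/\lambda_j$ satisfies $\E A\le7\,\E(\lambda_n-1)=7\,\E\varphi(h^*)$. Since $(Sh)^2\le\lambda_nA$, it remains to use \eqref{elem}.
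\end{proof}

The next lemma will allow us to cut intervals into a few parts without loss. Its second half is a version of L\'epingle's inequality \cite{Lep}.

\begin{lemma}\label{split}
Let $f=(f_s)$ be a finite family of Vilenkin polynomials and let $k_s\in\Z_+$. Put $\rho_s=(\E_{k_s+1}|f_s|^2)^{1/2}$ and assume that $|f_s|^2\le2\rho_s^2$. Then for $\Theta=\varphi$ and $\Theta=\psi$ we have
$$
\E\,\Theta\Big(\Big(\sum_s\big(\rho_s^2+(\E_{k_s}\rho_s)^2\big)\Big)^{1/2}\Big)\le8\,\E\,\Theta(|f|).
$$
\end{lemma}

\begin{proof}
Enumerate the indices so that $k_s$ does not decrease. Put $X_s=\sum_{r\le s}\rho_r^2$, $X=\sum_s\rho_s^2$ and $Z_s=\frac12\sum_{r\le s}|f_r|^2\le X_s$. Since $X_s$ is $\FF_{k_s+1}$-measurable and $\Phi'$ decreases,
\begin{multline*}
\E\Phi(X)\le2\,\E\sum_s\rho_s^2\Phi'(X_s)=2\,\E\sum_s|f_s|^2\Phi'(X_s)\\
\le4\,\E\sum_s(Z_s-Z_{s-1})\Phi'(Z_s)\le4\,\E\Phi(|f|^2).
\end{multline*}

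Now put $\xi_k=(\sum_{k_s=k}\rho_s^2)^{1/2}$, $W_k=\sum_{i<k}\xi_i^2$ and $V_k=W_k+\sum_{i<k}(\E_i\xi_i)^2$. The function $\gamma_k(t)=\Phi(W_k+t^2)-\Phi(W_k)$ is convex in $t$, and $W_k$ is $\FF_k$-measurable. The concavity of $\Phi$ gives
$$
\Phi(V_{k+1})-\Phi(V_k)\le\gamma_k(\xi_k)+\gamma_k(\E_k\xi_k).
$$
By Jensen's inequality, $\E\Phi(V_\infty)\le2\,\E\sum_k\gamma_k(\xi_k)=2\,\E\Phi(X)$. Finally, Minkowski's inequality shows that $\sum_{k_s=k}(\E_k\rho_s)^2\le(\E_k\xi_k)^2$.
\end{proof}

The following two lemmas deal with large $p_i$. We identify $\Z_q$ with the subgroup of order $q$ in $\T$, give it the uniform probability measure, and write $e_l(x)=e^{2\pi ilx}$. The first lemma is a $K$-closedness statement, proved by Bourgain's method \cite{Bour2}. It uses a Calder\'on--Zygmund decomposition with two cancellation conditions. This idea goes back to Young \cite{Young}; see also \cite{NOT,Ts2}.

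\begin{lemma}\label{Kclosed}
Let $[\alpha_s,\beta_s)\subset[0,q)$ be finitely many intervals. Let $\mathcal X$ be the space of functions $u=(u_s)$ on $\Z_q$ such that each $u_s$ has spectrum in $[\alpha_s,\beta_s)$. For any $u\in\mathcal X$ and $\lambda>0$ there are $y,z\in\mathcal X$ such that $u=y+z$ and
$$
\lambda^{-1}\|y\|_2^2+\|z\|_1\lesssim\eta:=\int_{\Z_q}\min(|u|^2/\lambda,|u|).
$$
\end{lemma}

\begin{proof}
If $\eta\ge\lambda$, then $\|u\|_1\le\lambda+\eta\le2\eta$, and we take $z=u$. Let $\eta<\lambda$. Put $u'=u\one_{\{|u|\le\lambda\}}$ and $u''=u-u'$, so that $\|u'\|_2^2\le\lambda\eta$ and $\|u''\|_1\le\eta$. Denote the average over $Q$ by $\langle\cdot\rangle_Q$. Bisect $\Z_q$ repeatedly, as evenly as possible, down to single points. Among the resulting arcs select the maximal ones with $\langle|u''|\rangle_Q>\lambda$. They cover the support of $u''$ and satisfy $\langle|u''|\rangle_Q\le3\lambda$ and $\sum|Q|\le\eta/\lambda$.

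Any linear combination $v$ of $e_\alpha$ and $e_\beta$ satisfies
$$
v(x+2h)-(e_\alpha(h)+e_\beta(h))v(x+h)+e_{\alpha+\beta}(h)v(x)=0,
$$
and hence $|v(x)|\le2|v(x+h)|+|v(x+2h)|$. Given $x\in Q$, average this over $h=\pm j/q$, $0\le j\le(\#Q-1)/4$, with the sign pointing to the farther end of $Q$. This gives
$$
\max_Q|v|\le12\langle|v|\rangle_Q\le12\langle|v|^2\rangle_Q^{1/2}.
$$
Let $v_{Q,s}$ be the orthogonal projection of $u_s''$ in $L^2(Q)$ onto the span of $e_{\alpha_s}$ and $e_{\beta_s}$, extended by zero outside $Q$. Since $\langle|v_{Q,s}|^2\rangle_Q=\langle u_s''\bar v_{Q,s}\rangle_Q$, we get $\langle|v_{Q,s}|^2\rangle_Q^{1/2}\le12\langle|u_s''|\rangle_Q$. By Minkowski's inequality, $v_Q=(v_{Q,s})_s$ satisfies $\langle|v_Q|^2\rangle_Q^{1/2}\le36\lambda$. Put $b_Q=u''\one_Q-v_Q$, $b=\sum b_Q$ and $a=u-b=u'+\sum v_Q$. Then
$$
\|a\|_2^2\lesssim\lambda\eta,\qquad\sum_Q\|b_Q\|_1\lesssim\eta .
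$$

Let $R$ be the orthogonal projection onto $\mathcal X$. We take $y=Ra$ and $z=Rb=b+(a-Ra)$. The estimate for $y$ is clear. The set $\Omega=\bigcup_Q\{x\in\Z_q:\dist(x,Q)\le|Q|\}$ has measure at most $3\eta/\lambda$, so
$$
\int_\Omega|z|\le\|b\|_1+|\Omega|^{1/2}\|a\|_2\lesssim\eta .
$$
In the $s$th coordinate, $R$ is the convolution with a kernel equal to $(e_{\alpha_s}-e_{\beta_s})\kappa$ away from zero, where $\kappa=(1-e_1)^{-1}$. Fix $t_Q\in Q$. Since $b_{Q,s}$ is orthogonal to $e_{\alpha_s}$ and $e_{\beta_s}$, for $x\notin\Omega$ we have
$$
(Rb_Q)_s(x)=\int_Q(e_{\alpha_s}-e_{\beta_s})(x-t)\,\big(\kappa(x-t)-\kappa(x-t_Q)\big)\,b_{Q,s}(t)\,dt .
$$
Hence $|Rb_Q(x)|\lesssim|Q|\dist(x,Q)^{-2}\|b_Q\|_1$. Integrating and summing over $Q$, we obtain $\int_{\Z_q\setminus\Omega}|z|\lesssim\eta$.
\end{proof}

\begin{lemma}\label{onerank}
If the $f_s$ have spectra in pairwise disjoint blocks of the same rank $k$, then $\|F\|_1\lesssim\|f\|_1$.
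\end{lemma}

\begin{proof}
Let $\mathcal S_n$ be the set of indices $s$ whose block lies in the $n$th $k$-cell, and write $f_s=w_{nm_k}u_s$ for $s\in\mathcal S_n$. Put $q=p_k$. By \eqref{orth}, it suffices to prove that for fixed $x_1,\dots,x_{k-1}$
\begin{equation}\label{cyc}
\int_{\Z_q}\Big(\sum_n\Big|\sum_{s\in\mathcal S_n}u_s\Big|^2\Big)^{1/2}\lesssim\int_{\Z_q}\Big(\sum_s|u_s|^2\Big)^{1/2}.
\end{equation}
Here $u_s$ has spectrum in an interval $[\alpha_s,\beta_s)\subset[0,q)$, and these intervals are disjoint within each $\mathcal S_n$. Each $\mathcal S_n$ contains at most one index with $\beta_s-\alpha_s>q/2$. The contribution of such indices is bounded by the right-hand side, so we discard them.

Regard the remaining $u_s$ as polynomials on $\T$ with spectra in $[\alpha_s,\beta_s)$. Apply Bourgain's theorem to the functions $\varepsilon_ne_{nq}u_s$, $s\in\mathcal S_n$, and average over the signs $\varepsilon_n=\pm1$. By Khintchine's inequality, we get \eqref{cyc} with $\T$ in place of $\Z_q$.

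To return to $\Z_q$, we use the classical sampling inequalities for $\ell^2$-valued polynomials $U$:
\begin{align*}
\textstyle\int_{\Z_q}|U|&\lesssim\textstyle\int_\T|U|&&\text{if the spectrum of $U$ lies in }[0,q],\\
\textstyle\int_\T|U|&\lesssim\textstyle\int_{\Z_q}|U|&&\text{if the spectrum of $U$ lies in }[0,q/2].
\end{align*}
To check them, note that for a fixed $\chi\in C_c^\infty(\mathbb R)$ the kernel $V=\sum_l\chi(l/q)e_l$ is bounded by $C_\chi q(1+q\dist(x,\Z))^{-2}$. In the first case $U(x)=\int_\T V(x-t)U(t)\,dt$ if $\chi=1$ on $[0,1]$. In the second case $U(x)=\int_{\Z_q}V(x-t)U(t)\,dt$ if $\chi=1$ on $[0,\frac12]$ and $\chi=0$ outside $(-\frac14,\frac34)$. Applying the first inequality to $(\sum_{s\in\mathcal S_n}u_s)_n$ and the second to $(e_{-\alpha_s}u_s)_s$, we obtain \eqref{cyc}.
\end{proof}

We can now show that for blocks of arbitrary ranks nothing is lost at $p=1$. The proof is a Davis decomposition \cite{Dav} that respects the spectra.

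\begin{prop}\label{blocks}
If the $f_s$ have spectra in pairwise disjoint blocks, then $\E\varphi(|F|)\lesssim\E\varphi(|f|)$.
\end{prop}

\begin{proof}
Fix a rank for each block, and let $f^{(k)}$ be the subfamily of rank $k$. The functions $\lambda_k=(1+\sum_{1\le i\le k}|f^{(i)}|^2)^{1/2}$ are $\FF_k$-measurable. They satisfy $\lambda_0=1$, $\lambda_\infty-1=\varphi(|f|)$ and
$$
\lambda_k-\lambda_{k-1}\asymp\min\big(|f^{(k)}|^2/\lambda_{k-1},|f^{(k)}|\big).
$$
Remove the factors $w_{nm_k}$ from the members of $f^{(k)}$, apply Lemma \ref{Kclosed} in the variable $x_k$ with $\lambda=\lambda_{k-1}$, and restore the factors. We get $f_s=y_s+z_s$, where $y_s$ and $z_s$ have spectra in the same block as $f_s$, and
$$
\lambda_{k-1}^{-1}\E_{k-1}|y^{(k)}|^2+\E_{k-1}|z^{(k)}|\lesssim\E_{k-1}(\lambda_k-\lambda_{k-1}).
$$
Lemma \ref{onerank} gives $\|\sum_sz_s\|_1\lesssim\sum_k\|z^{(k)}\|_1\lesssim\E\varphi(|f|)$.

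Put $\sigma_k^2=\sum_{i\le k}\E_{i-1}|y^{(i)}|^2$ and $\sigma=\sigma_\infty$. Using \eqref{elem} with $\lambda=\lambda_\infty$ and $A=\sum_k\lambda_{k-1}^{-1}\E_{k-1}|y^{(k)}|^2$, we see that $\E\varphi(\sigma)\lesssim\E\varphi(|f|)$.

Let $Y=\sum_sy_s$. For $t>0$, let $Y_t$ be the same sum with the terms of rank $k$ multiplied by $\one_{\{\sigma_k\le t\}}$. This factor is $\FF_{k-1}$-measurable, so the terms remain orthogonal. Therefore
$$
\|Y_t\|_2^2=\E\sum_k\one_{\{\sigma_k\le t\}}(\sigma_k^2-\sigma_{k-1}^2)\le\E\min(\sigma,t)^2 .
$$
Since $Y=Y_t$ on $\{\sigma\le t\}$, we get $\E\min(|Y|,t)^2\le2\,\E\min(\sigma,t)^2$. We also have $\int_1^\infty\min(x,t)^2t^{-2}dt\asymp\varphi(x)$, and hence $\E\varphi(|Y|)\lesssim\E\varphi(\sigma)$. It remains to note that $\varphi(|F|)\le\varphi(|Y|)+|\sum_sz_s|$.
\end{proof}

Our last lemma measures the convexity of the function $\Psi(x)=\psi(|x|)$ on $\ell^2$. Put
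$$
\theta(t)=\frac t{\psi'(t)}=\frac{t}{\sqrt{\log(1+t^2)}},\qquad\theta(0)=1 .
$$
The function $\theta$ increases and $\theta(t)/t$ decreases, so $\theta$ is subadditive. Also $1\le\theta(t)\le1+t$ and $\psi''(t)=\theta(t)/(1+t^2)$. The gradient of $\Psi$ at $x$ is $x/\theta(|x|)$, so the quantity
$$
B(x,y)=\Psi(y)-\Psi(x)-\frac{\re\langle x,y-x\rangle}{\theta(|x|)}
$$
is nonnegative, convex in $y$, and zero for $y=x$.

\begin{lemma}\label{convex}
Let $x,y\in\ell^2$, $\vartheta=\theta(|x|)$ and $c_0=1/320$.
\begin{itemize}
\item[\rm(a)] If $B(x,y)<c_0\vartheta$, then $|y-\mu x|\le\vartheta/4$ for some $\mu\in[\frac34,\frac54]$.
\item[\rm(b)] If $\Pi$ is an orthogonal projection, $|\Pi x|\le\vartheta$ and $|\Pi y|\ge2\vartheta$, then $B(x,y)\gtrsim|\Pi y|$.
\item[\rm(c)] If $0\le D\le|x|$ and $d\ge\vartheta/2$, then $\psi(\sqrt{D^2+d^2})-\psi(D)\ge d/10$.
\end{itemize}
\end{lemma}

\begin{proof}
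(a) Put $r=|x|$ and $t=|y|$. The Hessian of $\Psi$ at $z$ has eigenvalues $\psi''(|z|)$ and $1/\theta(|z|)$. Both are at least $1/5$ when $|z|\le2$. So if $r\le1$ and $|y-x|\ge1/4$, then $B(x,y)\ge1/160\ge c_0\vartheta$. Thus for $r\le1$ we can take $\mu=1$.

For $r>1$ we take $\mu=t/r$ and write $B(x,y)$ as a sum of two nonnegative terms:
$$
B(x,y)=\big[\psi(t)-\psi(r)-\psi'(r)(t-r)\big]+\frac{rt-\re\langle x,y\rangle}{\vartheta}.
$$
On $[\frac34r,\frac54r]$ we have $\psi''\ge\vartheta/(4r^2)$. If $|t-r|\ge r/4$, the first term is therefore at least $\vartheta/128$, which is excluded. Hence $\mu\in[\frac34,\frac54]$, and
$$
|y-\mu x|^2=2\mu\,(rt-\re\langle x,y\rangle)\le\tfrac52c_0\vartheta^2\le\vartheta^2/16 .
$$

(b) Choose $z=x+\varepsilon(y-x)$, $0<\varepsilon\le1$, with $|\Pi z|=2\vartheta$. Then $B(x,z)\ge c_0\vartheta$, since otherwise (a) would give $|\Pi z|\le\frac32\vartheta$. Also $\varepsilon|\Pi y|/2\le|\Pi(z-x)|\le3\vartheta$. By convexity, $B(x,y)\ge B(x,z)/\varepsilon\ge c_0|\Pi y|/6$.

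(c) Since $\psi(\sqrt t)$ is concave, the difference is at least $d^2/\big(2\theta(\sqrt{D^2+d^2})\big)$. Here $\theta(\sqrt{D^2+d^2})\le\vartheta+\theta(d)\le\vartheta+1+d\le5d$.
\end{proof}

\section{Proof of the upper estimates}

We first cut each interval into two ends and at most two blocks. Proposition \ref{blocks} takes care of the blocks, and the main work concerns the ends.

\subsection{Cutting the intervals}

Let $f$ be admissible, with intervals $I_s=[a_s,b_s]$. Define $k_s$ by $m_{k_s}\le\#I_s<m_{k_s+1}$. The \emph{left end} of $I_s$ is $I_s\cap\omega_{k_s}(a_s)$, and its \emph{right end} is $I_s\cap\omega_{k_s}(b_s)$. If they coincide, we keep only the left one. The interval $I_s$ meets at most two $(k_s+1)$-cells, so the rest of it is a union of at most two blocks of rank $k_s+1$. We split $f_s$ accordingly into at most four components.

Let $f_s'$ and $f_s''$ be the projections of $f_s$ onto two $(k_s+1)$-cells covering $I_s$. By \eqref{orth},
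$$
\rho_s^2:=\E_{k_s+1}|f_s|^2=|f_s'|^2+|f_s''|^2\ge\tfrac12|f_s|^2 .
$$
The modulus of each end component is at most $\E_{k_s}|f_s|\le\E_{k_s}\rho_s$. Each block component is $f_s'$ or $f_s''$ minus at most two end components, so its modulus is at most $\rho_s+2\E_{k_s}\rho_s$. By Lemma \ref{split}, the family $\tilde f$ of all components satisfies
\begin{equation}\label{pieces}
\E\varphi(|\tilde f|)\lesssim\E\varphi(|f|),\qquad\E\psi(|\tilde f|)\lesssim\E\psi(|f|).
\end{equation}

We treat the left ends and the right ends separately. Let $c_s=a_s$ for all $s$, or else let $c_s=b_s$ for all $s$ for which the right end was kept. The end components are $w_{c_s}g_s$, where $g_s=\E_{k_s}(\bar w_{c_s}f_s)$. Put $g=(g_s)$, and for any $h=(h_s)$ put
$$
Th=\sum_sw_{c_s}h_s .
$$
We have to estimate $Tg$. Let us call $h$ a \emph{transform} of $g$ if $h_s=\sum_{j\ge0}\varepsilon_{j,s}\Delta_jg_s$, where the $\varepsilon_{j,s}$ are $\FF_{j-1}$-measurable (constant for $j=0$).

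\begin{lemma}\label{two}
\begin{itemize}
\item[\rm(a)] If $h$ is a transform of $g$, then $\E\varphi(|Th|)\lesssim\E\varphi(h^*)$ and $\|Th\|_1\lesssim\|h^*\|_1$.
\item[\rm(b)] Let $\tau$ be a stopping time with values in $\Z_+\cup\{\infty\}$. If $h$ is $\FF_\tau$-measurable and $h_s=0$ on $\{\tau>k_s\}$ for each $s$, then $\|Th\|_1\le\|h\|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\Delta_jg_s=0$ for $j>k_s$. The spectrum of $w_{c_s}\Delta_0g_s$ lies in the block $\{c_s\}$. For $1\le j\le k_s$ the spectrum of $w_{c_s}\Delta_jg_s$ lies in
$$
I_s\cap\big(\omega_j(c_s)\setminus\omega_{j-1}(c_s)\big).
$$
Since $c_s$ is an endpoint of $I_s$ and $\#I_s\ge m_j$, this set is the whole part of $\omega_j(c_s)$ on one side of $\omega_{j-1}(c_s)$. So it is empty or a block of rank $j$. All these blocks are pairwise disjoint, and multiplication by $\varepsilon_{j,s}$ keeps each spectrum in its block. Proposition \ref{blocks} and Lemma \ref{BDG} give $\E\varphi(|Th|)\lesssim\E\varphi(Sh)\lesssim\E\varphi(h^*)$. To get the second estimate, apply the first to $\lambda h$, divide by $\lambda$, and let $\lambda\to\infty$.

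(b) The points $c_s$ with $k_s\ge j$ are at distance at least $m_j$ from each other, so they lie in distinct $j$-cells. Applying \eqref{orth} to the functions $w_{c_s}h_s\one_{\{\tau=j\}}$, we get $\E_j(|Th|\one_{\{\tau=j\}})\le|h|\one_{\{\tau=j\}}$. Now integrate and sum over $j$.
\end{proof}

\subsection{The estimate for the ends}

\begin{prop}\label{ends}
We have $|\{|Tg|>1\}|\lesssim\E\varphi(|g|)$ and $\E\varphi(|Tg|)\lesssim\E\psi(|g|)$.
\end{prop}

Lemma \ref{two}(a) alone would give an estimate with $L\log L$. To do better, we apply it at each moment only to a small portion of the martingale $M_j=\E_jg$. This portion consists of the coordinates that are next to stop moving, and its size is about $\theta(|M_j|)$. Each change of the portion is handled by Lemma \ref{two}(b), and its cost is bounded by means of Lemma \ref{convex}.

\begin{proof}
Put $M_\infty=g$. For $J\subset\Z_+$ let $\Pi_J$ be the projection in $\ell^2$ onto the coordinates $s$ with $k_s\in J$. Since $g_s$ is $\FF_{k_s}$-measurable,
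\begin{equation}\label{dead}
\Pi_{[0,j]}M_j=\Pi_{[0,j]}g,\qquad\text{and so}\qquad D_j:=|\Pi_{[0,j]}g|\le|M_j| .
\end{equation}
Below, $\min\emptyset=\infty$.

\emph{Step 1: small values.} Let $\tau_0=\min\{j\ge0:|M_j|>1\}$ and $E=\{\tau_0<\infty\}$. By Jensen's inequality,
\begin{equation}\label{start}
|E|\le\E\big(|M_{\tau_0}|\one_E\big)\lesssim\E\varphi(|M_{\tau_0}|)\le\E\varphi(|g|).
\end{equation}
Next, $\E\min(g^*,1)^2\lesssim\E\varphi(|g|)$. This follows from Doob's $L^2$ inequality for $g\one_{\{|g|\le1\}}$ and his weak type inequality for $g\one_{\{|g|>1\}}$. The function $M_{\tau_0}$ is a transform of $g$. Its maximal function equals $|M_{\tau_0}|$ on $E$ and $\min(g^*,1)$ outside $E$. So Lemma \ref{two}(a) gives
\begin{equation}\label{first}
\E\varphi(|TM_{\tau_0}|)\lesssim\E\varphi(|g|).
\end{equation}
Since $g=M_{\tau_0}$ outside $E$, the first claim follows from \eqref{start} and \eqref{first}.

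\emph{Step 2: the stopping times.} Suppose that a stopping time $\tau_i$ has been defined. Where $\tau_i<\infty$, put
\begin{gather*}
\theta_i=\theta(|M_{\tau_i}|),\qquad
\nu_i=\min\{k>\tau_i:|\Pi_{(\tau_i,k]}M_{\tau_i}|>\theta_i\},\qquad
\Pi_i=\Pi_{(\tau_i,\nu_i)},\\
\tau_{i+1}=\min\big(\nu_i,\ \min\{j>\tau_i:|\Pi_iM_j|>2\theta_i\}\big).
\end{gather*}
Where $\tau_i=\infty$, put $\tau_{i+1}=\nu_i=\infty$, $\theta_i=0$ and $\Pi_i=0$. The objects $\theta_i$, $\nu_i$ and $\Pi_i$ are $\FF_{\tau_i}$-measurable, so $\tau_{i+1}$ is a stopping time. By construction, $|\Pi_iM_{\tau_i}|\le\theta_i$. The finite $\tau_i$ increase strictly and do not exceed $\max k_s$, so $\tau_i\equiv\infty$ for large $i$. By \eqref{dead},
\begin{equation}\label{decomp}
g-M_{\tau_0}=-\Pi_{(\tau_0,\infty)}M_{\tau_0}+\sum_{i\ge0}\Pi_{(\tau_i,\tau_{i+1}]}g .
\end{equation}

Put
$$
d_i=|\Pi_{(\tau_i,\tau_{i+1}]}g|=|\Pi_{(\tau_i,\tau_{i+1}]}M_{\tau_{i+1}}|,\qquad u_i=|\Pi_iM_{\tau_{i+1}}|,
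$$
and write
$$
\Pi_{(\tau_i,\tau_{i+1}]}g=\Pi_iM_{\tau_i}+\Pi_i(M_{\tau_{i+1}}-M_{\tau_i})+(\Pi_{(\tau_i,\tau_{i+1}]}-\Pi_i)M_{\tau_{i+1}} .
$$
Lemma \ref{two}(b) with $\tau=\tau_i$ applies to the first term, whose modulus is at most $\theta_i$. The second term is the transform of $g$ in which $\varepsilon_{j,s}$ is the indicator of the set
$$
\{\tau_i<j\le\tau_{i+1},\ \tau_i<k_s<\nu_i\}\in\FF_{j-1}.
$$
Its maximal function is at most $3\theta_i+u_i$, and we apply Lemma \ref{two}(a) to it. Since $\tau_{i+1}\le\nu_i$, the third term involves only coordinates with $k_s\ge\tau_{i+1}$. Its modulus is at most $d_i+u_i$, and Lemma \ref{two}(b) applies with $\tau=\tau_{i+1}$. Finally, we estimate the first term on the right of \eqref{decomp} by Lemma \ref{two}(b) and \eqref{start}. Altogether,
\begin{equation}\label{cost}
\|T(g-M_{\tau_0})\|_1\lesssim\E\varphi(|g|)+\E\sum_{i\ge0}(\theta_i+u_i+d_i).
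\end{equation}

\emph{Step 3: summation.} Put $B_i=B(M_{\tau_i},M_{\tau_{i+1}})$ and $\delta_i=\psi(D_{\tau_{i+1}})-\psi(D_{\tau_i})$. Both are nonnegative. We claim that, pointwise,
\begin{equation}\label{pay}
\theta_i+u_i+d_i\lesssim B_i+\delta_i+(1+|g|)\one_{\{\tau_i<\infty=\tau_{i+1}\}} .
\end{equation}
We may assume that $\tau_i<\infty$, and we use Lemma \ref{convex} with $x=M_{\tau_i}$ and $y=M_{\tau_{i+1}}$. Part (b) gives $u_i\lesssim\theta_i+B_i$. Since $D_{\tau_{i+1}}^2=D_{\tau_i}^2+d_i^2$ and $D_{\tau_i}\le|x|$, part (c) gives $d_i\lesssim\theta_i+\delta_i$. It remains to estimate $\theta_i$, and we may assume that $B_i<c_0\theta_i$. Then by part (a)
$$
|y-\mu x|\le\theta_i/4\qquad\text{for some }\mu\in[\tfrac34,\tfrac54].
$$
In particular $u_i\le\frac32\theta_i$, which forces $\tau_{i+1}=\nu_i$. If $\nu_i<\infty$, then $|\Pi_{(\tau_i,\nu_i]}x|>\theta_i$. Hence $d_i=|\Pi_{(\tau_i,\nu_i]}y|\ge\theta_i/2$, and $\theta_i\lesssim\delta_i$ by part (c). If $\nu_i=\infty$, then $y=g$ and
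$$
|g|\ge\tfrac34|x|-\tfrac14\theta_i\ge\tfrac12\theta_i-\tfrac34 ,
$$
so $\theta_i\lesssim1+|g|$. This proves \eqref{pay}.

By optional stopping, $\E B_i=\E\Psi(M_{\tau_{i+1}})-\E\Psi(M_{\tau_i})$. Hence $\sum_i\E B_i\le\E\psi(|g|)$. Also $\sum_i\delta_i\le\psi(|g|)$. The last terms in \eqref{pay} add up to $(1+|g|)\one_E\le2\cdot\one_E+\varphi(|g|)$. So \eqref{cost} and \eqref{start} give
$$
\|T(g-M_{\tau_0})\|_1\lesssim\E\psi(|g|).
$$
Since $\varphi$ is $1$-Lipschitz, this and \eqref{first} yield the second claim.
\end{proof}

\subsection{Conclusion of the proof}

The function $F$ is the sum of three functions, coming from the blocks, the left ends and the right ends. Propositions \ref{blocks} and \ref{ends}, together with \eqref{pieces}, give
\begin{equation}\label{final}
\E\varphi(|F|)\lesssim\E\psi(|f|),\qquad|\{|F|>3\}|\lesssim\E\varphi(|f|)\le\|f\|_1 .
\end{equation}
The first inequality is \eqref{modular}, and the second gives \eqref{weak} by homogeneity. If $\E\psi(|f|)\le1$, then $\|F\|_1\le1+\E\varphi(|F|)\lesssim1$. The Orlicz space generated by $\psi$ is $L\log^{1/2}L$, so Theorem \ref{endpoint} is proved.

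Now let $1<p<2$. Apply the first inequality in \eqref{final} to $f/\lambda$, multiply by $\lambda^{p-1}$, and integrate over $\lambda>0$. We get
$$
\|F\|_p^p\int_0^\infty\frac{\varphi(t)}{t^{p+1}}\,dt\lesssim\|f\|_p^p\int_0^\infty\frac{\psi(t)}{t^{p+1}}\,dt .
$$
The integral on the left is comparable to $(2-p)^{-1}+(p-1)^{-1}$, and the one on the right to $(2-p)^{-1}+(p-1)^{-3/2}$. Hence $C_p\le C_p^p\lesssim(p-1)^{-1/2}$. Since $C_2=1$, the upper estimate in Theorem \ref{main} is proved.

\section{The case $p\le1$ and the lower estimates}

For $p<1$ it is enough to use the classical example of Marcinkiewicz and Zygmund \cite{MZ} with independent functions. Take $0=k_0<k_1<\dots<k_N$ and nonempty sets $A_s$ depending only on the coordinates with numbers in $(k_{s-1},k_s]$. The function $f_s=1-|A_s|^{-1}\one_{A_s}$ has spectrum in $[m_{k_{s-1}},m_{k_s})$, so $f$ is admissible. We have $F=N$ outside $\bigcup A_s$, and
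$$
\E|f|^p\le N^{p/2}+\sum_s|A_s|^{1-p}.
$$
The measures $|A_s|$ can be made arbitrarily small. Hence $C_p\ge\sqrt N$ for every $N$.

For $p=1$ no single martingale can give a counterexample, because of Davis's inequality \cite{Dav}. We will use $n$ martingales adapted to different subsequences of $\{\FF_k\}$. Their large jumps occur on the same set, while their sums are large on essentially different sets.

\begin{theorem}\label{example}
For every Vilenkin system and every integer $n\ge1$ there is an admissible family $f$ of at most $2n^n$ functions such that
$$
\|f\|_1\le1,\qquad\|f\|_\infty\le11^n,\qquad\|F\|_1\ge\sqrt n/11 .
$$
\end{theorem}

\begin{proof}
Consider the words $v$ of length $|v|\le n$ in the alphabet $\{1,\dots,n\}$. Order them lexicographically, so that a word precedes its extensions. Going through the nonempty words in this order, assign to them consecutive groups of coordinates of $G$. Make each group so long that there is a set $A_v$, depending only on the group of $v$, with
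$$
\frac1{8n}\le|A_v|\le\frac1{4n}.
$$
The coordinates assigned to $v$ and to all its extensions have numbers filling an interval $(k_v,l_v]$. For distinct words of the same length these intervals are disjoint.

Put $\Omega_\emptyset=G$. If $v=uj$, where $j$ is a letter, put
$$
\Omega_v'=\Omega_u\setminus\bigcup_{i<j}A_{ui},\qquad\Omega_v=\Omega_v'\cap A_v .
$$
Then $\Omega_v'\in\FF_{k_v}$, and the sets $\Omega_v$ with a given $|v|$ are pairwise disjoint. By independence,
\begin{equation}\label{measures}
|\Omega_v'|\ge\frac34|\Omega_u|,\qquad\frac{|\Omega_u|}{11n}\le|\Omega_v|\le\frac{|\Omega_u|}{4n}.
\end{equation}
Define
$$
Y_v=n^{-|v|}\frac{\one_{\Omega_v}}{|\Omega_v|},\qquad
Y_v'=n^{-|v|}\frac{\one_{\Omega_v'}}{|\Omega_v'|},\qquad
H_v=\sum_zY_z,
$$
where $z$ runs over the $n^{n-|v|}$ words of length $n$ that begin with $v$. For each such $z$, the set $\Omega_z$ is the intersection of $\Omega_v'$ with a set depending only on the coordinates in $(k_v,l_v]$. Hence $H_v$ is $\FF_{l_v}$-measurable and $\E_{k_v}H_v=Y_v'$. This means that $H_v-Y_v'$ has spectrum in $[m_{k_v},m_{l_v})$.

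Let $N=m_l$, where $l$ is the number of the last coordinate used, and put
$$
f_v=w_{|v|N}\,(H_v-Y_v'),\qquad1\le|v|\le n .
$$
The spectrum of $f_v$ lies in $|v|N+[m_{k_v},m_{l_v})$. These intervals are pairwise disjoint, so $f=(f_v)$ is admissible. It has $n+\dots+n^n\le2n^n$ members.

Put $Z_d=\sum_{|v|=d}Y_v$ and $U_d=\sum_{|v|=d}Y_v'$. These functions are nonnegative and have integral $1$. From \eqref{measures} we get
$$
Z_d\le11^d,\qquad Y_{uj}'\le\frac4{3n}Y_u,\qquad U_d\le\frac43Z_{d-1}.
$$
Since $\sum_{|v|=d}H_v=Z_n$ for every $d$, we have
$$
|f|\le\Big(\sum_vH_v^2\Big)^{1/2}+\sum_{d=1}^n\Big(\sum_{|v|=d}(Y_v')^2\Big)^{1/2}\le\sqrt n\,Z_n+\frac4{3\sqrt n}\sum_{d=1}^nZ_{d-1}.
$$
Thus $\|f\|_1\le\frac73\sqrt n$ and $\|f\|_\infty\le\frac73\sqrt n\,11^n$.

On the other hand,
$$
F=\sum_{j=1}^nw_{jN}(Z_n-U_j).
$$
The sets $E_d=\bigcup_{|v|=d}\Omega_v$ decrease, and \eqref{measures} gives $\int_{E_d}Z_j\le4^{j-d}$ for $j\le d$. The function $U_j$ is supported in $E_{j-1}$. So for $1\le d\le n$, the function $Z_n$ and all $U_j$ with $j>d$ vanish on $E_{d-1}\setminus E_d$. Therefore
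$$
\int_{E_{d-1}\setminus E_d}|F|\ge1-\int_{E_d}U_d-\sum_{j<d}\int_{E_{d-1}}U_j\ge1-\frac13-\frac43\sum_{j<d}4^{j-d}\ge\frac29 .
$$
Hence $\|F\|_1\ge2n/9$. It remains to divide the family by $\frac73\sqrt n$.
\end{proof}

Theorem \ref{example} shows that $C_1=\infty$. For $1<p\le2$ take $n=\lceil1/(p-1)\rceil\le p/(p-1)$. Then $\|f\|_p\le\|f\|_1^{1/p}\|f\|_\infty^{1-1/p}\le11$, while $\|F\|_p\ge\|F\|_1\ge\sqrt n/11$. So
$$
C_p\ge\frac1{121\sqrt{p-1}},
$$
and the proof of Theorem \ref{main} is complete. The same example shows that the Orlicz space in Theorem \ref{endpoint} is optimal.

\begin{corollary}
Fix a Vilenkin system and a convex function $\Theta\colon[0,\infty)\to[0,\infty)$ with $\Theta(0)=0$. The norms $\|F\|_1$ are uniformly bounded over all admissible families with $\E\Theta(|f|)\le1$ if and only if
$$
\liminf_{t\to\infty}\frac{\Theta(t)}{t\sqrt{\log t}}>0 .
$$
\end{corollary}

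\begin{proof}
Sufficiency follows from \eqref{modular}. Conversely, let $A>0$ be a bound for these norms. Take $f$ from Theorem \ref{example}, with $n$ so large that $\gamma=12A/\sqrt n\le1$. Then $\|\gamma F\|_1>A$. Since $\Theta(t)/t$ does not decrease, it follows that
$$
1<\E\Theta(\gamma|f|)\le\gamma\,\frac{\Theta(11^n)}{11^n}.
$$
Thus $\Theta(t)/t\ge\sqrt n/(12A)$ for all $t\ge11^n$ and all large $n$.
\end{proof}

\section{Some related open problems}

One may ask how fast the best constant for $p=1$ grows with the number $N$ of intervals. By Theorem \ref{example}, it is at least a constant multiple of $(\log N/\log\log N)^{1/2}$ for large $N$. We have not determined whether this is the true order.

For disjoint rectangles in $\Z_+^D$, inequality \eqref{RdF} with $1<p\le2$ was proved for bounded systems in \cite{Bor}. Tensor powers of our examples show that it fails for $p\le1$ and that its constant is at least $121^{-D}(p-1)^{-D/2}$. Our proof of the upper estimate relies on stopping times, and it does not decide whether this order is correct for $D\ge2$.

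\end{document}
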